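\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\cN}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eg}{\varepsilon}
\newcommand{\llg}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\Og}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
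\DeclareMathOperator{\ini}{in}

\title[Exact back-projection formulas and quadrics]{Exact Filtered Back-projection Formulas for the Spherical Radon Transform: A Characterization of Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mR$ be the spherical Radon transform with centers on the smooth boundary $\mS$ of a convex domain. We consider all reconstruction formulas made of finitely many pseudo-differential filters in the radius, each followed by a back-projection with an arbitrary smooth weight. For bounded $\mS$, we prove that some such formula inverts $\mR$, even up to a smoothing operator, if and only if $\mS$ is an ellipsoid. We deduce this from a complete microlocal classification, which also covers partial data and unbounded surfaces. For the universal back-projection formula, the vanishing of any one lower order term of the symbol on an open set already forces the observed parts of $\mS$ to lie on a quadric.
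\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Given a smooth hypersurface $\mS\subset\rN^n$, $n\ge2$, the spherical Radon transform with centers on $\mS$ sends a function $f$ to
$$\mR(f)(z,r)=\int_{|y-z|=r}f(y)\,d\sg(y),\qquad (z,r)\in\mS\times\rN_+.$$
In thermo- and photo-acoustic tomography, $\mS$ is the {\bf observation surface} carrying the detectors, and the image $f$ has to be computed from $\mR(f)$. Throughout this article, $\mS$ bounds a convex domain $\Og$ that contains the support of $f$.

The simplest reconstructions filter the signal of each detector and then back-project the result. Exact formulas of this kind are known for spheres \cite{FPR,XW,FHR,Kun}, for ellipsoids \cite{Nat,Pal,Halt,Sal}, and for unbounded quadrics that are limits of ellipsoids \cite{HP}. Outside the convex setting, they also exist for the oscillatory algebraic sets of Palamodov \cite{Pal2}.

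One of these formulas, the so-called universal one, has been studied on general convex surfaces. Natterer \cite{Nat} and Haltmeier \cite{Halt} computed the kernel of its error. Nguyen \cite{Ng} proved that the error is a pseudo-differential operator of order at most $-1$ and expanded its symbol. He showed that on ellipsoids and paraboloids the formula reproduces, to infinite order, each singularity that is observed from both sides, and he asked for all geometries with this property. Agranovsky and Kunyansky \cite{AK} proved that if $\Og$ is bounded and the error is identically zero, then $\mS$ is an ellipsoid.

The last result is the closest to ours. It concerns one formula with full data, and \cite{AK} leaves open the cases of unbounded surfaces and of the other known formulas. In particular, it does not exclude that a different filter, or a weight adapted to $\mS$, gives an exact inversion. The existence of closed-form formulas for general $\mS$ is raised as an open question in \cite{Ng}, and Haltmeier \cite{Halt} expected a negative answer for formulas of back-projection type. We have two aims:
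\begin{itemize}
\item[1)] To settle this question for arbitrary smooth weights and arbitrary classical pseudo-differential filters, which may vary with the detector. We show that a bounded $\mS$ admits a finite sum of filtered back-projections that inverts $\mR$, exactly or up to a smoothing operator, only if it is an ellipsoid (Theorem \ref{T:main}).
\item[2)] To determine when such a formula can be exact near one covector $(x,\xi)$, which is the relevant question for partial data. This happens precisely when the line through $x$ in the direction $\xi$ hits a flat piece of $\mS$, or two pieces of one quadric (Theorem \ref{T:local}). For the universal formula, a single term of the symbol detects quadrics (Theorem \ref{T:ubp}). This answers the question of \cite{Ng} on geometries, and shows that the order $-1$ found there is attained for every bounded $\mS$ other than an ellipsoid.
\end{itemize}
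We make no claim about non-convex surfaces, or about filters that couple distant detectors. With the latter, inversion is possible on general domains by an eigenfunction series \cite{Kun2}.

In Section \ref{S:convex} we state the theorems and reduce them to two propositions. The obstruction to exactness comes from lines that are tangent to one piece of $\mS$ and transversal to another. A convex surface has no such lines, and a smooth surface has no analytic continuation in which to look for them. In Section \ref{S:tangent} we produce them algebraically, by specializing Taylor series; this is possible unless the two pieces lie on a common quadric. In Section \ref{S:fold} we show that finitely many weights cannot cancel the poles that the symbol acquires at such a line.

\subsection{Notation and background}
We write $\ip{\cdot}{\cdot}$ for the Euclidean product and its bilinear extensions, and $(k)_l=k(k-1)\cdots(k-l+1)$. A \emph{quadric} is the zero set of a nonzero real polynomial of degree at most two. The \emph{field of series} in some variables is the fraction field of the ring of complex formal power series in them, centered at the base point under consideration.

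We use the following standard facts on fields containing $\cN$.
\begin{itemize}
\item[(F1)] Let $F_0$ be the field of constants of a family of derivations of $F$, and $V$ an $F_0$-vector space. An $F$-subspace of $F\otimes_{F_0}V$ that is stable under the derivations is spanned by elements of $V$. Consequently, fields of series in two groups of variables with jointly independent differentials are linearly disjoint over $\cN$.
\item[(F2)] Let $\delta:F\to\Og^1_F$ be the K\"ahler differential over $\cN$, and $K\subset F$ a subfield. Then $F\otimes_K\Og^1_K$ embeds in $\Og^1_F$. Elements of $F$ are algebraically independent over $K$ if and only if their differentials are linearly independent modulo $F\Og^1_K$.
\end{itemize}
We also need Gabber's involutivity theorem.

\begin{theorem}[Gabber \cite{Gab}]\label{T:gabber}
Let $A$ be a $\mathbb Q$-algebra with a central element $u$ such that $u^2=0$ and $A/uA$ is commutative and Noetherian. Let $G$ be a finitely generated $A$-module. Assume that $u$ induces bijections $A/uA\to uA$ and $G/uG\to uG$. Then the radical of the annihilator of $G/uG$ in $A/uA$ is closed under the bracket defined by $ab-ba=u\{\bar a,\bar b\}$.
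\end{theorem}

\section{Convex observation surfaces}\label{S:convex}
Let $\Og$ be an open convex set, possibly unbounded, with smooth boundary $\mS$ and outer unit normal $\nu_z$. A \emph{filter} is an operator of the form
$$\mP(h)(z,r)=\int_{\rN}\int_{\rN_+}e^{i(\tau^2-r^2)\llg}\,p(z,r,\llg)\,h(z,\tau)\,d\tau\,d\llg,$$
up to an operator in the radius whose kernel is smooth in $(z,r,\tau)$. Here $p$ is any classical symbol of integer order; its expansions as $\llg\to+\infty$ and $\llg\to-\infty$ may be unrelated. In other words, $\mP$ is a classical pseudo-differential operator in $r$ depending smoothly on $z$. For $w\in C^\infty(\Og\times\mS)$, vanishing for $z$ outside a compact set, let
$$\mB_w(g)(x)=\int_{\mS}w(x,z)\,g(z,|x-z|)\,d\sg(z).$$
A \emph{filtered back-projection formula} is a finite sum $\sum_j\mB_{w_j}\mP_j$. We associate with it the operator
\begin{equation}\label{E:T}
\mT=\sum_{j=1}^N\mB_{w_j}\mP_j\mR .
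\end{equation}
By the chain rule and integration by parts, this class is stable under applying differential operators in $(z,r)$ to the data and differential operators in $x$ to the result. It contains the formulas of \cite{FPR,XW,FHR,Kun,Nat,Pal,Halt,Sal} for spheres and ellipsoids, as well as their smooth truncations to partial data. The \emph{universal formula} is the case
\begin{equation}\label{E:ubp}
N=1,\qquad w=\frac{\ip{z-x}{\nu_z}}{2\pi^n},\qquad p=|\llg|^{n-1}.
\end{equation}

\begin{theorem}\label{T:main}
Let $\Og\subset\rN^n$, $n\ge2$, be a bounded convex domain with smooth boundary $\mS$. The following are equivalent:
\begin{itemize}
\item[(i)] $\mT=I$ for some filtered back-projection formula;
\item[(ii)] $\mT-I$ is infinitely smoothing for some filtered back-projection formula;
\item[(iii)] $\mS$ is an ellipsoid.
\end{itemize}
\end{theorem}

We will obtain this from a microlocal statement. For $(x,\xi)\in T^*\Og\setminus0$, let $z_\pm(x,\xi)$ be the point, if there is one, where the ray $\{x\pm t\xi:t>0\}$ meets $\mS$. The intersection is transversal by convexity. Put
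$$r_\pm=|x-z_\pm|,\qquad \llg_\pm=\pm\frac{|\xi|}{2r_\pm},\qquad\text{so that}\quad \xi=2\llg_\pm(z_\pm-x).$$
The next lemma is the expansion of \cite{Ng}, with general weights and filters.

\begin{lemma}\label{L:symbol}
The operator \eqref{E:T} is pseudo-differential, with full symbol
\begin{equation}\label{E:symbol}
\sg\sim\sum_\pm\sum_{k\ge0}\frac{(-i)^k}{k!}\Delta_\xi^k\big(\llg_\pm^k\,a^\pm\big),\qquad
a^\pm=\pi^n\sum_{j=1}^N\frac{w_j(x,z_\pm)\,p_j(z_\pm,r_\pm,\llg_\pm)}{\ip{z_\pm-x}{\nu_{z_\pm}}\,|\llg_\pm|^{n-1}}.
\end{equation}
Here $a^\pm=0$ wherever $z_\pm$ does not exist.
\end{lemma}

\begin{proof}
The kernel of $\mT$ is an oscillatory integral in $(z,\llg)$ with phase
$$\llg\big(|y-z|^2-|x-z|^2\big)=\ip{x-y}{2\llg(z-x)}+\llg|x-y|^2.$$
At a critical point, $y$ is either $x$ or the mirror image of $x$ in a tangent hyperplane of $\mS$. The latter lies outside $\Og$, so the kernel is smooth off the diagonal. On each half-line $\pm\llg>0$, substitute $\xi=2\llg(z-x)$, whose Jacobian is $2^n|\llg|^{n-1}\ip{z-x}{\nu_z}$. Up to a smooth function, the kernel becomes
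$$(2\pi)^{-n}\sum_\pm\int e^{i\ip{x-y}{\xi}}\,e^{i\llg_\pm|x-y|^2}\,a^\pm(x,\xi)\,d\xi .$$
Expanding the second exponential and integrating by parts gives the terms of \eqref{E:symbol}. Let $m$ be the order of $a^\pm$. The remainder after $k$ terms is an average over $t\in[0,1]$ of integrals with phase $\ip{x-y}{\xi+t\llg_\pm(x-y)}$, whose amplitudes have order $m+k$ and contain the factor $|x-y|^{2k}$. Near the diagonal we may take $\xi+t\llg_\pm(x-y)$ as the new frequency variable. The remainder is therefore pseudo-differential of order $m-k$.
\end{proof}

We call a formula \emph{exact at $(x_0,\xi_0)$} if $\sg-1$ is of order $-\infty$ in a conic neighborhood of $(x_0,\xi_0)$.

\begin{theorem}\label{T:local}
Let $\Og$ be a convex domain with smooth boundary $\mS$, and let $(x_0,\xi_0)\in T^*\Og\setminus0$. Some filtered back-projection formula is exact at $(x_0,\xi_0)$ if and only if one of the following holds:
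\begin{itemize}
\item[(a)] near one of the points where the line $x_0+\rN\xi_0$ meets $\mS$, the surface $\mS$ is a piece of a hyperplane;
\item[(b)] this line meets $\mS$ twice, and a single quadric contains a neighborhood in $\mS$ of both points.
\end{itemize}
\end{theorem}

\subsection{The symbol equation}\label{SS:equation}
Fix $(x_0,\xi_0)$ and two germs of smooth hypersurfaces $\Gamma_\pm$ that cross the rays $\{x_0\pm t\xi_0:t>0\}$ transversally at points $z^0_\pm$. They define $z_\pm,r_\pm,\llg_\pm$ near $(x_0,\xi_0)$. Let $u_\pm$ be local coordinates on $\Gamma_\pm$, and put
$$\zeta=z_+-z_-,\qquad d=|\zeta|=r_++r_-,\qquad \varrho=|\xi|.$$
Then $(u_+,u_-,r_+,\varrho)$ are local coordinates in the $(x,\xi)$ space, and
\begin{equation}\label{E:coord}
x=z_+-\frac{r_+}{d}\,\zeta,\qquad \xi=\frac{\varrho}{d}\,\zeta,\qquad \llg_\pm=\pm\frac{\varrho}{2r_\pm}.
\end{equation}
We identify functions with their Taylor series at $(x_0,\xi_0)$. Let $k_\pm\subset K_\pm\subset\bF$ be the fields of series in $u_\pm$, in $(u_\pm,r_\pm)$ and in $(x,\xi)$, respectively.

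Take for $\Gamma_\pm$ the germs of $\mS$. Let $m\ge0$ bound the orders of $a^\pm$, and write the term of degree $m-l$ of $a^\pm$ as $(-i)^la_l^\pm$. By \eqref{E:symbol}, there are $\tilde w_j^\pm\in\bF$, independent of $l$, such that
\begin{equation}\label{E:finite}
a_l^\pm\in\sum_{j=1}^NK_\pm\,\llg_\pm^{m-l}\,\tilde w_j^\pm .
\end{equation}
With a formal variable $\hbar$ and $\Delta=\Delta_\xi$, set
$$\ba^\pm=\sum_{l\ge0}\hbar^la_l^\pm,\qquad U_\llg(f)=\sum_{k\ge0}\frac{\hbar^k}{k!}\Delta^k(\llg^kf).$$
Each $U_\llg$ is invertible on series in $\hbar$. Comparing homogeneous terms in \eqref{E:symbol}, we see that exactness at $(x_0,\xi_0)$ implies
\begin{equation}\label{E:eq}
U_{\llg_+}\ba^++U_{\llg_-}\ba^-=(i\hbar)^m .
\end{equation}

For a point $z$ of a hypersurface, let $\mathfrak I(z)$ be the ideal of complex polynomials whose restrictions to the hypersurface vanish to infinite order at $z$. This ideal is prime. It has height at most one, because $n-1$ of the coordinate functions are local coordinates. Hence it is zero or is generated by an irreducible polynomial, which can be chosen real. We call $z$ \emph{curved} if $\mathfrak I(z)$ contains no polynomial of degree one. Equivalently, the second fundamental form does not vanish to infinite order at $z$; thus the curved points form an open set. We call $z$ and $z'$ \emph{matched} if $\mathfrak I(z)\cap\mathfrak I(z')$ contains a nonzero polynomial $q$ of degree at most two. If moreover $z$ is curved, then $q$ is irreducible, $\mathfrak I(z)=\mathfrak I(z')=(q)$, and $z'$ is curved too.

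The following structure describes $\llg_\pm$ near a line that is simply tangent to $\Gamma_+$ and transversal to $\Gamma_-$. Let $\kappa\supset\cN$ be a field with commuting, linearly independent $\cN$-derivations $\theta_1,\dots,\theta_{n-1}$. Put
$$\bK=\kappa((s)),\qquad \mO=\kappa[[s]],\qquad \eg=s^2,\qquad \mO_e=\kappa[[\eg]],\qquad \partial_\eg=(2s)^{-1}\partial_s,$$
and let the $\theta_i$ act on coefficients. A \emph{fold} consists of these data together with:
\begin{itemize}
\item commuting derivations $\partial_1,\dots,\partial_n$ of $\bK$, obtained from $\partial_\eg,\theta_1,\dots,\theta_{n-1}$ by a matrix in $GL_n(\mO_e)$, such that the coefficient of $\partial_\eg^2$ in $\Delta=\sum\partial_i^2$ is a unit of $\mO_e$;
\item units $\llg_\pm$ of $\mO$ such that $\llg_+-\llg_-$ is a unit, $\llg_-\in\mO_e$, and the coefficient of $s$ in $\llg_+$ is nonzero.
\end{itemize}
We write $\mD=\bK[\partial_1,\dots,\partial_n]$ for the ring of differential operators. The necessity part of Theorem \ref{T:local} rests on two propositions, proved in Sections \ref{S:tangent} and \ref{S:fold}.

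\begin{prop}\label{P:A}
Assume that $z_+^0$ is curved and is not matched with $z_-^0$. Then there are a fold, a subfield $K\subset\bF$ that contains $K_\pm$ and $\llg_\pm$ and is stable under the $\partial/\partial\xi_i$, and a $\cN$-embedding $K\to\bK$ that takes $\partial/\partial\xi_i$ to $\partial_i$, $\llg_\pm$ to $\llg_\pm$, and $K_\pm$ into $\mO$.
\end{prop}

\begin{prop}\label{P:B}
Given a fold, let $M$ be a $\mD$-module and $\one\in M$ an element annihilated by all $\partial_i$. Let $\ba^\pm\in M[[\hbar]]$ have all their coefficients in one finitely generated $\mO$-submodule. If
$$U_{\llg_+}\ba^++U_{\llg_-}\ba^-\in\cN[\hbar]\,\one,$$
then $\ba^+=0$.
\end{prop}

To return from Taylor series to the surface, we use an elementary lemma.

\begin{lemma}\label{L:quadric}
\begin{itemize}
\item[(1)] Let $z,z'\in\mS$ be limits of curved points. If every curved point near $z$ is matched with every curved point near $z'$, then one quadric contains $\mS$ near both $z$ and $z'$.
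\item[(2)] If $\mS$ lies in a quadric near each of its curved points, then $\mS$ is contained in a quadric. If also $\Og$ is bounded, then $\mS$ is an ellipsoid.
\end{itemize}
\end{lemma}

\begin{proof}
(1) All the curved points in question have the same ideal $(q)$, with $q$ irreducible of degree two. By continuity, $q\in\mathfrak I(z)\cap\mathfrak I(z')$. So $z$, $z'$ and all nearby points are curved, and $q$ vanishes at them.

(2) If there is no curved point, $\mS$ is a hyperplane or a pair of parallel hyperplanes. Otherwise $\mS$ is connected, and some irreducible quadratic $q$ vanishes on a nonempty open subset of $\mS$. Take the largest such subset. At a point $z$ of its closure, $\mathfrak I(z)=(q)$. Hence $z$ is curved, and the quadric containing $\mS$ near $z$ is $\{q=0\}$. So the subset is closed, and $q=0$ on $\mS$. If $\Og$ is bounded, normalize $q(x)=-1$ at some $x\in\Og$. On each line through $x$, the two zeros of $q$ belong to $\mS$ and lie on opposite sides of $x$. Thus the quadratic part of $q$ is positive definite and $\mS=\{q=0\}$.
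\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Sufficiency is shown as in \cite{Ng}. In case (a), say at $z^0_+$, multiply the weight in \eqref{E:ubp} by $2\chi(z)$, where $\chi$ has small support and equals $1$ near $z_+^0$. Near $(x_0,\xi_0)$ we get $a^+=1$ and $a^-=0$, and $\llg_+$ is linear in $\xi$. Hence $\sg\sim1$. In case (b), use a cut-off equal to $1$ near both points, so that $a^\pm=1/2$. Let $q$ define the quadric. If $q(x)\ne0$, then $\llg_\pm$ are the two roots of $\llg^2q(x+\xi/(2\llg))$, so $\llg_+^k+\llg_-^k$ is a form of degree $k$ in $\xi$. Such $x$ are dense, whence
\begin{equation}\label{E:powers}
\Delta_\xi^k(\llg_+^k+\llg_-^k)=0\quad\text{near }(x_0,\xi_0),\text{ for all }k\ge1.
\end{equation}

Conversely, let a formula be exact at $(x_0,\xi_0)$, and therefore at all nearby covectors. Suppose first that the line meets $\mS$ twice. We claim:
\begin{equation}\label{E:claim}
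\text{if $z_+^0$ is curved and not matched with $z_-^0$, then $\ba^+=0$.}
\end{equation}
Take the embedding of Proposition \ref{P:A} and let $M=\bK\otimes_K\bF$, on which the $\partial_i$ act by the Leibniz rule. By \eqref{E:finite}, all $a_l^\pm$ lie in the $\mO$-span of the $2N$ elements $\tilde w_j^\pm$. Proposition \ref{P:B} applies to \eqref{E:eq}, and the claim follows since $\bF$ embeds in $M$. The same holds with the signs exchanged, as one sees on replacing $\xi$ by $-\xi$, $\hbar$ by $-\hbar$ and $\llg_\pm$ by $-\llg_\mp$.

By \eqref{E:eq}, $\ba^+$ and $\ba^-$ cannot both vanish. So $z_\pm^0$ are matched if both are curved. This applies to all nearby pairs of points as well, because $(x,\xi)\mapsto(z_+,z_-)$ is an open map. If (a) fails, both $z_\pm^0$ are limits of curved points, and Lemma \ref{L:quadric}(1) gives (b).

If $z_-(x_0,\xi_0)$ does not exist, then $a^-=0$ near $(x_0,\xi_0)$, because the weights have compact support in $z$; likewise for $z_+$. So the line meets $\mS$. If it does so only once, say at $z_+^0$, let $\Gamma_-$ be an auxiliary hyperplane. Then \eqref{E:eq} holds with $\ba^-=0$. A curved point is never matched with a point of a hyperplane, so \eqref{E:claim} excludes curved points near $z_+^0$. This is (a).
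\end{proof}

\subsection{Full data}
\begin{coro}\label{C:global}
Let $\Og$ be a convex domain with smooth boundary $\mS$, bounded or not. Then $\mS$ is contained in a quadric if and only if, at every covector whose line meets $\mS$ twice, some filtered back-projection formula is exact.
\end{coro}

\begin{proof}
If $\mS$ lies in a quadric, apply Theorem \ref{T:local}(b). For the converse, let $z$ be curved. Choose a nearby curved point $z'$ outside the tangent hyperplane at $z$. The open segment between $z$ and $z'$ lies in $\Og$, and alternative (a) fails for its line. So $\mS$ lies in a quadric near $z$, and Lemma \ref{L:quadric}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (i) implies (ii). By Corollary \ref{C:global} and Lemma \ref{L:quadric}(2), (ii) implies (iii). On an ellipsoid, the universal formula satisfies $\mT=I$ in every dimension \cite{Halt}.
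\end{proof}

In (ii), infinite smoothing cannot be replaced by smoothing of any finite order. Indeed, on every bounded $\mS$ there is a formula with $N$ terms whose error has order at most $-N$. For $N=1$ take \eqref{E:ubp}. Given such a formula with $N$ terms, add one term whose filter has symbol $\llg^{n-1-N}$ for $\llg\ge1$ and $0$ for $\llg\le0$. Since $z_+(x,\cdot)$ identifies the unit sphere with $\mS$, the new weight can be chosen to cancel the leading term of the error in \eqref{E:symbol}.

\subsection{The universal formula}
For \eqref{E:ubp}, one term of the symbol is enough. The term of order $-k$ is
$$\sg_k=\frac{(-i)^k}{2\,k!}\,\Delta_\xi^k(\llg_+^k+\llg_-^k).$$
This remains true for truncated data, wherever the cut-off equals $1$ near both $(z_\pm,r_\pm)$.

\begin{theorem}\label{T:ubp}
Assume that the line $x_0+\rN\xi_0$ meets $\mS$ twice. If $\sg_k$ vanishes near $(x_0,\xi_0)$ for one $k\ge1$, then condition {\rm(b)} of Theorem \ref{T:local} holds. Conversely, {\rm(b)} implies that all $\sg_k$, $k\ge1$, vanish near $(x_0,\xi_0)$.
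\end{theorem}

\begin{proof}
The converse is \eqref{E:powers}. Let $\sg_k=0$ near $(x_0,\xi_0)$. If $\mS$ is flat near both $z^0_\pm$, then (b) holds with a pair of hyperplanes. Otherwise one of them, say $z^0_+$, is a limit of curved points. Suppose that a curved point near $z_+^0$ is not matched with some point near $z_-^0$. Apply Proposition \ref{P:A} at a corresponding covector. In $\bK$, the odd part of $\llg_+^k+\llg_-^k$ begins with a nonzero multiple of $s$. The operator $\Delta$ preserves parity in $s$, and lowers the leading exponent of an odd series by exactly $4$. So $\sg_k\neq0$, a contradiction. Thus all such pairs are matched. In particular $z_-^0$ is curved, and Lemma \ref{L:quadric}(1) gives (b).
\end{proof}

For $n=2$ and $k=1$, the condition $\sg_1=0$ is the Reiss relation for two arcs, whose converse is classical; compare \cite{Wood}. Combining Theorem \ref{T:ubp} with Lemma \ref{L:quadric}(2), we obtain:

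\begin{coro}
If $\Og$ is bounded and $\mS$ is not an ellipsoid, then no $\sg_k$, $k\geq 1$, vanishes identically over a nonempty open subset of $\Og$. In particular, the error of the universal formula has order exactly $-1$ over every such subset.
\end{coro}

\section{Tangent lines}\label{S:tangent}
In this section we prove Proposition \ref{P:A}. We keep the notation of Section \ref{SS:equation}, and denote by $\nu_\pm\in k_\pm^n$ the unit normals of $\Gamma_\pm$. Let $\II$ be the second fundamental form of $\Gamma_+$, extended to all vectors by tangential projection. Since $z_+^0$ is curved, $\II$ is a nonzero quadratic form over $k_+$.

We first show that $(r_++r_-)^2=\ip\zeta\zeta$ is essentially the only algebraic relation between $K_+$ and $K_-$. This is what allows the filters to depend arbitrarily on $r$. The use of Lie derivatives of K\"ahler differentials is borrowed from Ax \cite{Ax}.

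\begin{lemma}\label{L:indep}
Let $Y_\pm$ be a transcendence basis of $K_\pm$ over $k_\pm(r_\pm)$. Then the elements of $Y_+$ and $Y_-$ are jointly algebraically independent over the field generated by $k_+,k_-,r_+,r_-$.
\end{lemma}

\begin{proof}
Let $F$ be the field of series in $(u_+,u_-,r_+)$, or equivalently in $(u_+,u_-,r_-)$. Let $\pi$ send a K\"ahler form $\sum f_i\,\delta g_i$ to the ordinary formal differential form $\sum f_i\,{\rm d}g_i$. Put $V_\pm=\Og^1_{K_\pm}\cap\ker\pi$ and $\mN=FV_+\cap FV_-$. We first prove that $\mN=0$.

A formal vector field $D$ acts on $\Og^1_F$ by $L_D(f\,\delta g)=Df\,\delta g+f\,\delta(Dg)$. On $K_+$ we have $D=\sum c_jD_j$, where $c_j\in F$ and the $D_j$ are the coordinate derivations of $K_+$. For $\omega=\sum f_i\,\delta g_i\in V_+$,
$$L_D\omega=\sum_jc_jL_{D_j}\omega+\sum_j\Big(\sum_if_iD_jg_i\Big)\delta c_j=\sum_jc_jL_{D_j}\omega\in FV_+ .$$
The same holds for $V_-$, so $\mN$ is stable under every $L_D$. The derivations $\partial/\partial u_-$ at fixed $(u_+,r_+)$ annihilate $V_+$, and their field of constants is $K_+$. By (F1), $\mN=F\mN_+$ for some $\mN_+\subset V_+$. Likewise $\mN=F\mN_-$ with $\mN_-\subset V_-$.

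Let $F'$ be the field of series in $(u_+,u_+',u_-,r_-)$. Replacing $u_+$ by $u_+'$ gives a second copy of $F$ in $F'$, with the same subfield $K_-$ and with copies $K_+',\mN_+'$ of $K_+,\mN_+$. Hence
$$F'\mN_+=F'\mN_-=F'\mN_+'.$$
Now $r_+-r_+'=d(u_+,u_-)-d(u_+',u_-)$. The mixed Hessian of $d$ has entries $-d^{-1}\ip{\Pi\,\partial_iz_+}{\Pi\,\partial_jz_-}$, where $\Pi$ is the projection onto $\zeta^\perp$ and the derivatives are taken in $u_\pm$. It is nondegenerate by transversality. So $r_+-r_+'$ does depend on $u_-$, and $u_+,r_+,u_+',r_+'$ have independent differentials over $F'$. By (F1) and (F2), $F'\Og^1_{K_+}\cap F'\Og^1_{K_+'}=0$. Thus $\mN=0$.

It follows that $\pi$ embeds $F\Og^1_{K_+}\cap F\Og^1_{K_-}$ in the intersection of the spans of $({\rm d}u_+,{\rm d}r_+)$ and $({\rm d}u_-,{\rm d}r_-)$. That intersection has dimension $2n-(2n-1)=1$. Applying $\delta$ to $d^2=\ip\zeta\zeta$, we find that $F\Og^1_{K_+}\cap F\Og^1_{K_-}$ is spanned by the nonzero form
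$$d\,\delta r_+-\ip{\zeta}{\delta z_+}=-d\,\delta r_--\ip{\zeta}{\delta z_-}.$$
This form lies in both spaces $W_\pm=F\Og^1_{k_\pm(r_\pm)}$. Suppose that $\alpha_++\beta_+=\alpha_-+\beta_-$, with $\alpha_\pm$ in the span of $\delta Y_\pm$ and $\beta_\pm\in W_\pm$. Both sides then lie in $W_+\cap W_-$, so $\alpha_\pm=0$. We conclude by (F2).
\end{proof}

Let $Z\subset\cN^n$ be the irreducible variety defined by $\mathfrak I(z_-^0)$. It is a hypersurface or all of $\cN^n$, and its function field is $\cN(z_-)$. Let $H=z_++\nu_+^\perp$ be the tangent hyperplane of $\Gamma_+$, viewed as a hyperplane defined over $k_+$.

\begin{lemma}\label{L:point}
Under the assumptions of Proposition \ref{P:A}, there is a point $z^*\in H\cap Z$, with coordinates in an extension of $k_+$, such that:
\begin{itemize}
\item[(1)] $z^*$ is a generic point of $Z$ over $\cN$, and $k_+(z^*)$ has transcendence degree $\dim Z-1$ over $k_+$;
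\item[(2)] $\zeta^*=z_+-z^*$ satisfies $\ip{\zeta^*}{\zeta^*}\ne0$ and $\II(\zeta^*,\zeta^*)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be a generic vector of $\nu_+^\perp$ over $k_+$. Then $\II(e,e)\ne0$. Also $\ip ee\ne0$, because $\ip{\nu_+}{\nu_+}=1$. If $Z=\cN^n$, let $z^*=z_++e$.

Otherwise $Z=\{G=0\}$ with $G$ irreducible. We let $z^*\ne z_+$ be a point where the projective line through $z_+$ with direction $e$ meets the projective closure $\bar Z$. Such a point clearly exists, over an algebraically closed field, if $G(z_+)\ne0$ in $k_+$. If $G(z_+)=0$, then $G$ generates $\mathfrak I(z_+^0)$, and $\deg G\ge3$ since $z^0_\pm$ are not matched. In this case $\nabla G(z_+)$ is a nonzero multiple of $\nu_+$. Differentiating $G(z_+)=0$ twice, we see that the Hessian of $G$ at $z_+$, evaluated on $e$, is a nonzero multiple of $\II(e,e)$. So the line meets $\bar Z$ at $z_+$ with multiplicity exactly two, and $z^*$ again exists.

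In either case $z^*$ has transcendence degree at least $\dim Z-1$ over $k_+$; in the second case this is because it determines the direction of $e$. Let $W\subset\bar Z$ be the smallest complex projective variety containing $z^*$. Then $\dim W\ge n-2$.

We claim that $W\not\subset\bar H$. Otherwise the covector $\gamma=(\nu_+,-\ip{\nu_+}{z_+})$ annihilates the linear span of $W$. So $\gamma$ and its derivatives in $u_+$ take values in a fixed complex space of dimension at most two. Since $\nu_+$ is a nonconstant unit vector, $\gamma$ and one of its first derivatives are independent over $k_+$, and thus span this space. Both annihilate $(z_+,1)$. Hence $z_+$ satisfies two independent linear equations over $\cN$, which is impossible.

Therefore the transcendence degree of $z^*$ over $k_+$ is at most $\dim(W\cap\bar H)=\dim W-1$. This forces $W=\bar Z$. In particular, $z^*$ is not at infinity, and (1) holds. Finally, $\zeta^*$ is a nonzero multiple of $e$, which gives (2).
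\end{proof}

\begin{proof}[Proof of Proposition \ref{P:A}]
Let $\sA\subset\bF$ be the ring generated by $K_+$, $K_-$, $\varrho^{\pm1}$ and $1/d$, and let $K$ be its fraction field. The ring $\sA$ is stable under the coordinate derivations of $(u_+,u_-,r_+,\varrho)$. By \eqref{E:coord} it contains $x$ and $\xi$, so $K$ is stable under the $\partial/\partial\xi_i$. The elements $\llg_\pm$ and $\llg_+-\llg_-=\varrho d/(2r_+r_-)$ are units of $\sA$. Put $h_\pm=\ip{\zeta}{\nu_\pm}$.

\emph{Step 1: specialization.} Let $\sA_0=k_+\otimes_\cN\cN(z_-)\subset\sA$. By Lemma \ref{L:point}, the substitution $z_-\mapsto z^*$ is defined on $\sA_0$, and its kernel $\fq_0$ has height one. It contains $h_+$, but neither $\ip\zeta\zeta$ nor $\II(\zeta,\zeta)$. Since $z^*$ is a smooth point of $Z$, the localization of $\sA_0$ at $\fq_0$ is a discrete valuation ring.

Let $Y_0$ be a transcendence basis of $k_-$ over $\cN(z_-)$. By (F1) and Lemma \ref{L:indep}, the set $Y=Y_0\cup Y_+\cup Y_-\cup\{r_+,\varrho\}$ is algebraically independent over $\sA_0$. Extend the valuation to $\sA_0[Y]$ by taking the minimum over the coefficients, and then to $K$ in any way. The residues of $Y$ are algebraically independent over the residue field of $\fq_0$. The element $d$ has valuation zero, and its residue is algebraic over that field. So the independence persists when $r_+$ is replaced by $r_-=d-r_+$. Hence the valuation is trivial on $k_+(r_+,Y_+)$ and on $\cN(z_-)(Y_0,r_-,Y_-)$, and therefore on their algebraic extensions $K_+$ and $K_-$.

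Thus $\sA$ lies in the valuation ring. Taking residues gives a homomorphism $\varphi:\sA\to\kappa_0$ into an algebraically closed field. Let $\fq$ be its kernel. Then:
\begin{equation}\label{E:primes}
\text{the only prime ideals of $\sA$ contained in $\fq$ are $0$ and $\fq$.}
\end{equation}
Indeed, modulo any prime ideal, the generators of $\sA$ remain algebraic over the image of $\sA_0[Y]$. So distinct nested primes of $\sA$ have distinct intersections with $\sA_0[Y]$. But $\fq\cap\sA_0[Y]=\fq_0[Y]$ has height one.

\emph{Step 2: re-expansion.} Using the $2n$ coordinate derivations, define the ring homomorphism
$$\iota:\sA\to\kappa_0[[y_1,\dots,y_{2n}]],\qquad \iota(f)=\sum_\alpha\varphi(\partial^\alpha f)\,\frac{y^\alpha}{\alpha!}.$$
It takes these derivations to the $\partial/\partial y_j$. Let $D$ be the combination of the $\partial/\partial u_+$, with coefficients in $\sA$, for which $Dz_+=\zeta-h_+\nu_+$. With the appropriate sign convention for $\II$,
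\begin{equation}\label{E:Dh}
Dh_+=\II(\zeta,\zeta)\notin\fq,\qquad Dh_-=h_--h_+\ip{\nu_+}{\nu_-}.
\end{equation}
So $\iota(h_+)$ has zero constant term and nonzero linear part, and it generates a prime ideal. By \eqref{E:primes}, $\iota$ is injective, and $\fq$ is the preimage of this ideal. From now on we omit $\iota$.

\emph{Step 3: $h_-\notin\fq$.} Suppose the contrary. Then $h_+$ divides $h_-$ in $\kappa_0[[y]]$, and \eqref{E:Dh} shows that $h_+^2$ does too. So $\ip{\partial z_+/\partial u_+}{\nu_-}=\partial h_-/\partial u_+$ has its entries in $\fq$. After changing the sign of $\nu_-$ if necessary, we get $\nu_-\equiv\nu_+$ modulo $\fq$. Then $\partial h_+/\partial u_-=-\ip{\partial z_-/\partial u_-}{\nu_+}$ has its entries in $\fq$, so they are divisible by $h_+$. Hence $\fq$ is stable under $\partial/\partial u_-$. Differentiating $\nu_--\nu_+$ and using $\fq\cap k_-=0$, we find that $\nu_-$ is constant. Since $\fq\cap k_+=0$, so is $\nu_+$. This contradicts the assumption that $z_+^0$ is curved.

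\emph{Step 4: the fold.} We work in $\kappa_0[[y]]$ and center all coordinates at their values at $y=0$. The Jacobian of $(u_-,\llg_-)\mapsto2\llg_-(z_--x)$ is a unit times $h_-$. By Step 3 and the formal implicit function theorem, $u_-$ and $\llg_-$ are power series in $(x,\xi)$. Moreover $\xi=2\llg_+(z_+-x)$, while $r_+$ and $\varrho$ are square roots of the units $\ip{z_+-x}{z_+-x}$ and $\ip\xi\xi$. So $(x,u_+,\llg_+)$ are formal coordinates.

Let $\xi'$ consist of the $n-1$ products of $\xi$ with the vectors $\varphi(\partial z_+/\partial u_+)$, and let $\xi''=\ip{\xi}{\varphi(\nu_+)}$. These are linear coordinates in $\xi$, and $\partial\xi'/\partial u_+$ is invertible. So $(x,\xi',\llg_+)$ are formal coordinates too. Consider
$$\xi''=2\llg_+\ip{z_+-x}{\varphi(\nu_+)}.$$
Since $\varphi(h_+)=0$, this function and its differential at fixed $x$ vanish at the origin. At fixed $(x,\xi')$, the derivative $\partial z_+/\partial\llg_+$ equals $-(z_+-x)/\llg_+$ at the origin. So there $\partial^2\xi''/\partial\llg_+^2$ is a nonzero multiple of $\varphi(\II(\zeta,\zeta))\ne0$. The formal Morse lemma with parameters gives coordinates $(x,\xi',s)$ in which
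$$\xi''=\psi(x,\xi')+s^2,\qquad \text{with }\ \partial_s\llg_+\ne0\ \text{ and }\ \partial_{\xi'}\psi=0\ \text{ at the origin}.$$
Let $\kappa$ be the fraction field of $\kappa_0[[x,\xi']]$ and $\theta_i=\partial/\partial\xi'_i$. Then $\sA\subset\kappa_0[[y]]\subset\mO$. Power series in $(x,\xi)$ are power series in $(x,\xi',\eg)$, where $\eg=s^2=\xi''-\psi$. So $\llg_-\in\mO_e$, and the $\partial/\partial\xi_i$ are obtained from $\partial_\eg,\theta_1,\dots,\theta_{n-1}$ by a matrix in $GL_n(\mO_e)$. The coefficient of $\partial_\eg^2$ in $\Delta$ is $\ip{\nabla_\xi\eg}{\nabla_\xi\eg}$, which equals $\varphi(\ip{\nu_+}{\nu_+})=1$ at the origin. We have obtained a fold, and $\iota$ extends to the required embedding of $K$.
\end{proof}

\section{The symbol equation at a fold}\label{S:fold}
We now fix a fold and prove Proposition \ref{P:B}. Let $v$ be the valuation of $\bK$ and $\theta_0=s\partial_s$, so that $\mD=\bK[\theta_0,\dots,\theta_{n-1}]$. Let $\mD_j^+$ consist of the operators $\sum_{|\alpha|\le j}c_\alpha\theta^\alpha$ with $c_\alpha\in\mO$. Conjugation by $s$ preserves $\mD_j^+$. By the definition of a fold, there is a nonzero $g\in\kappa$ such that
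\begin{equation}\label{E:Delta}
\partial_i\in s^{-2}\mD_1^+,\qquad \Delta-g\,\partial_\eg^2\in s^{-2}\mD_2^+ .
\end{equation}

A \emph{Laurent module} is a $\mD$-module $E=E_0((s))$ on which the operators act termwise, where $E_0$ is a $\kappa$-vector space stable under all $\theta_i$, and $\theta_0$ is nilpotent on $E_0$. We first treat such modules, and then reduce the general case to them.

In a Laurent module,
\begin{equation}\label{E:de}
\partial_\eg(s^jf)=\tfrac12\,s^{j-2}(j+\theta_0)f,\qquad f\in E_0.
\end{equation}
The decomposition of $E$ into even and odd series in $s$ is preserved by $\mO_e$ and by the $\partial_i$. On the odd part, $\partial_\eg$ is bijective.

\begin{lemma}\label{L:laurent}
Let $E$ be a Laurent module. Let the coefficients of $\ba^\pm\in E[[\hbar]]$ have poles of uniformly bounded order. If $U_{\llg_+}\ba^++U_{\llg_-}\ba^-$ is even in $s$, then $\ba^+=0$.
\end{lemma}

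\begin{proof}
Suppose that $\ba^+\ne0$. Write $\llg_+=\llg_0+\mu$, where $\llg_0$ is even and $\mu=\mu_1s+\cdots$ is odd; thus $\mu_1\ne0$. Put $U=U_{\llg_0}$ and $\tilde\Delta=U^{-1}\Delta U$. By the binomial formula,
\begin{equation}\label{E:b}
\bb:=U^{-1}U_{\llg_+}\ba^+=\sum_{j\ge0}\frac{(\hbar\tilde\Delta)^j}{j!}\big(\mu^j\ba^+\big).
\end{equation}
From the definition of $U$, the operators $\tilde\partial_i=U^{-1}\partial_iU$ satisfy
$$\tilde\partial_i=\partial_i+\hbar\,\tilde\Delta\circ(\partial_i\llg_0),\qquad \tilde\Delta=\sum_i\tilde\partial_i^{\,2}.$$
By induction, the coefficient of $\hbar^l$ in $\tilde\Delta$ is an operator of order at most $l+2$ in the $\partial_i$, with coefficients in $\mO_e$.

Give $\hbar^ls^jE_0$ the weight $j+3l$. By \eqref{E:Delta}, $\hbar\tilde\Delta$ is the sum of $\hbar g\partial_\eg^2$, which has weight $-1$, and of terms that do not lower the weight. Let $\omega$ be the lowest weight in $\ba^+$. Since the poles have bounded order, the part of $\ba^+$ of weight $\omega$ is a finite nonzero sum
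$$\sum_{l=0}^L\hbar^ls^{\omega-3l}f_l,\qquad f_l\in E_0.$$
By \eqref{E:b}, all terms of $\bb$ have weight at least $\omega$. The coefficient of $\hbar^k$ in the part of $\bb$ of weight $\omega$ is, for $k\ge L$,
\begin{equation}\label{E:lead}
\frac1{k!}\sum_{l=0}^L(k)_l\,(g\mu_1)^{k-l}\,\partial_\eg^{2(k-l)}\big(s^{\omega+k-4l}f_l\big).
\end{equation}

We claim that $\bb$ is even. Taking odd parts in the hypothesis gives
$$U\bb_{\rm odd}+U_{\llg_-}\ba^-_{\rm odd}=0.$$
For this step, give $\hbar^ls^jE_0$ the weight $j+4l$ instead. The terms of $\bb$ satisfy $j+3l\ge\omega$, and in $\ba^-$ the exponent $j$ is bounded below. So in both series the new weights are bounded below, and each occurs in finitely many terms. Suppose that $\bb_{\rm odd}$ and $\ba^-_{\rm odd}$ are not both zero. Let $B=\sum\hbar^lB_l$ and $A$ be their respective parts of the lowest weight occurring in either. These are polynomials in $\hbar$, not both zero, and
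$$A=-e^{c\hbar\partial_\eg^2}B,\qquad c=g\,(\llg_0-\llg_-)|_{s=0}\ne0 .$$
The coefficient of $\hbar^k$ on the right vanishes for large $k$. Since $\partial_\eg$ is bijective on odd series, this means that $\sum_l(k)_l\,(c\,\partial_\eg^2)^{-l}B_l=0$ for all large $k$. The polynomials $(k)_l$ are linearly independent, so $B=0$ and then $A=0$. This contradiction proves the claim.

Consequently, \eqref{E:lead} vanishes whenever $k\ge L$ and $\omega+k$ is odd. Cancelling the injective operator $\partial_\eg^{2(k-L)}$, we get for these $k$
$$\sum_{l=0}^L(k)_l\,(g\mu_1)^{-l}\,\partial_\eg^{2(L-l)}\big(s^{\omega+k-4l}f_l\big)=0.$$
By \eqref{E:de}, the left side is $s^{\omega+k-4L}$ times a polynomial in $k$ with values in $E_0$. If $f_l\ne0$, the $l$-th summand has degree exactly $l+2(L-l)=2L-l$. These degrees are distinct, so the polynomial is nonzero. It cannot vanish at infinitely many integers, and we have reached a contradiction.
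\end{proof}

A general $\mD$-module may contain elements that behave like $e^{1/s}$ and have no Laurent expansion. The next lemma provides an expansion for systems of Fuchsian type. Its proof varies a filtration, as in the theory of slopes of $\mD$-modules \cite{Lau,ACG}. We give the details because $\kappa$ is an abstract field and $M$ may have infinite dimension over $\bK$.

\begin{lemma}\label{L:fuchs}
Let $M\ne0$ be a $\mD$-module generated by $e_1,\dots,e_r$, and put $\Lambda_j=\sum_i\mD_j^+e_i$. Let $\beta$ be a monic polynomial of degree $q$ with integer roots such that $\beta(\theta_0)e_i\in s\Lambda_q$ for all $i$. Then there is a nonzero homomorphism from $M$ to a Laurent module.
\end{lemma}

\begin{proof}
Let $\Lambda=\bigcup_j\Lambda_j$. The main point is to show that $\Lambda\ne s\Lambda$.

\emph{Step 1: initial forms.} Write $M=\mD^r/I$, let $\be_i$ be the standard basis of $\mD^r$, and let $I_j$ consist of the elements of $I$ of order at most $j$. For $\rho>0$, give the term $c\,\theta^\alpha\be_i$ the weight $\rho|\alpha|-v(c)$. For nonzero $P\in\mD^r$, define $\ini_\rho P\in\kappa[\eta]^r$, $\eta=(\eta_0,\dots,\eta_{n-1})$, by keeping the terms of maximal weight, and replacing $\theta$ by $\eta$ and each $c$ by its leading coefficient. For $\rho\in(0,\infty]$, the form $\ini_{\rho'}P$ is eventually constant as $\rho'\uparrow\rho$. Denote its value by $\ini_{\rho-}P$; it is homogeneous in $\eta$.

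For an index $*$ of either kind, let $J_{*,j}$ be the $\kappa$-span of the forms $\ini_*P$ with $P\in I_j$, and let $J_*=\bigcup_jJ_{*,j}$. Then
\begin{equation}\label{E:flat}
\dim_\kappa J_{*,j}=\dim_\bK I_j,\qquad \eta_iJ_{*,j}\subset J_{*,j+1}.
\end{equation}
For the equality, choose a nonzero $P\in I_j$ and a monomial occurring in $\ini_*P$, pass to the subspace of $I_j$ in which this monomial is absent, and repeat. This yields a basis with independent initial forms, and these forms span $J_{*,j}$. The inclusion holds because $v(\theta_ic)\ge v(c)$ and $\rho>0$.

By Hilbert's basis theorem, the $\kappa[t,t\eta]$-module $\bigoplus_jJ_{\rho-,j}\,t^j$ is generated by the initial forms of finitely many $P$. So for $\rho'<\rho$ close enough to $\rho$, we have $J_{\rho-,j}\subset J_{\rho',j}$ for all $j$. By \eqref{E:flat},
\begin{equation}\label{E:limit}
J_{\rho-}=J_{\rho'}\quad\text{for all $\rho'<\rho$ close enough to $\rho$.}
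\end{equation}

\emph{Step 2: $\Lambda\ne s\Lambda$.} Let $X$ be the set of $\rho\in(0,\infty)$ for which $J_\rho=\kappa[\eta]^r$. Initial forms whose weights are incongruent modulo $\mathbb Z$ have no monomial in common. A linear combination of initial forms with congruent weights is zero or again an initial form. Hence $\rho\in X$ if and only if $\be_i=\ini_\rho P_i$ for suitable $P_i\in I$. These equalities persist when $\rho$ is decreased or slightly increased.

Suppose that $\Lambda=s\Lambda$. Then $I$ contains elements $\be_i-sQ_i$, where $Q_i$ has coefficients in $\mO$, so $X$ contains all small $\rho$. Thus $X=(0,\rho)$ for some $\rho\in(0,\infty]$, and $J_{\rho-}=\kappa[\eta]^r$ by \eqref{E:limit}. If $\rho=\infty$, the degree of $\ini_{\rho-}P$ is the order of $P$; so $\dim I_0=r$ and $M=0$, which is excluded. If $\rho$ is finite and irrational, then $\ini_{\rho-}=\ini_\rho$, contrary to $\rho\notin X$. So $\rho=p/p'$ with positive integers $p,p'$.

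Filter $\mD$ by $p'$ times the weight, and give $M$ the quotient filtration. Commutators in $\mD$ lower the filtration by $p$, and $\operatorname{gr}\mD=\kappa[s^{\pm1},\eta]$. The induced bracket satisfies $\{\eta_0,f\}=s\partial_sf$. Let $\mathfrak a$ be the radical of the annihilator of $\operatorname{gr}M$. It is homogeneous for the weight, and it is proper since $\rho\notin X$. Apply Theorem \ref{T:gabber} to the Rees algebra of $\mD$ and the Rees module of $M$, both reduced modulo $t^{2p}$, with $u=t^p$; here $t$ is the Rees parameter. The hypotheses hold because neither Rees object has $t$-torsion, and the algebra modulo $t^p$ is commutative with a nilpotent principal ideal $(t)$ and Noetherian quotient $\operatorname{gr}\mD$. We conclude that $\mathfrak a$ is closed under the bracket.

The relations $\beta(\theta_0)e_i\in s\Lambda_q$ have initial forms $\eta_0^q\be_i$. So $\eta_0\in\mathfrak a$, and $\mathfrak a$ is stable under $s\partial_s$. It is therefore homogeneous in $s$, and hence also in $\eta$. On the other hand, $\ini_{\rho-}P$ is the part of $\ini_\rho P$ of lowest degree in $\eta$. So $J_{\rho-}=\kappa[\eta]^r$ implies $\operatorname{gr}M=(\eta)\operatorname{gr}M$. By Nakayama's lemma, $\mathfrak a$ contains an element of $1+(\eta)$. By homogeneity $1\in\mathfrak a$, a contradiction.

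\emph{Step 3: completion.} Let $\hat\Lambda=\varprojlim\Lambda/s^i\Lambda$ and $E=\hat\Lambda[1/s]$. The module $\hat\Lambda$ has no $s$-torsion, and $\hat\Lambda/s\hat\Lambda=\Lambda/s\Lambda\ne0$. So the $\mD$-linear map $M=\Lambda[1/s]\to E$ is nonzero.

Since $[\theta_0,\mD_j^+]\subset s\mD_j^+$, we have $\beta(\theta_0)\Lambda\subset s\Lambda$. Hence $\beta(\theta_0-i)$ annihilates $s^i\Lambda/s^{i+1}\Lambda$. It follows that each $\Lambda/s^i\Lambda$ is the direct sum of the kernels of $(\theta_0-j)^q$, $j\in\mathbb Z$, compatibly in $i$. Let $E_j$ be the kernel of $(\theta_0-j)^q$ in $E$; then $E_j=s^jE_0$. If the roots of $\beta$ lie in $[-j_0,j_0]$, every nonzero element of $E_j$ lies in $s^{j-j_0}\hat\Lambda$ but not in $s^{j+j_0+1}\hat\Lambda$. Passing to the limit in the above decompositions, we obtain $E=E_0((s))$. As $\kappa$ and the $\theta_i$ commute with $\theta_0$, they preserve $E_0$. So $E$ is a Laurent module.
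\end{proof}

\begin{proof}[Proof of Proposition \ref{P:B}]
Suppose that $\ba^+\ne0$. If all its coefficients lie in $\bK\one$, then so do those of $\ba^-$, because $U_{\llg_-}$ is invertible. This contradicts Lemma \ref{L:laurent} for the Laurent module $\bK\one$. Otherwise we pass to $M/\bK\one$. We may thus assume that $M\neq0$ is generated by the coefficients $a_l^\pm$, and that
\begin{equation}\label{E:hom}
U_{\llg_+}\ba^++U_{\llg_-}\ba^-=0 .
\end{equation}

Since $\mO$ is Noetherian, there is $L$ such that every $a_l^\pm$ lies in the $\mO$-span of those with $l\le L$. Put
$$e_l^\pm=s^{4l}a_l^\pm,\qquad \Phi_j=\sum_\pm\sum_{l\le L}\mD^+_{j-2l}\,e_l^\pm,\qquad Q=2L+1.$$
Then $e_l^\pm\in s\Phi_{2L}$ for $l>L$. For $0\le k\le Q$, apply $k!\,s^{4Q}\Delta^{Q-k}$ to the coefficient of $\hbar^k$ in \eqref{E:hom}:
$$\sum_\pm\sum_{l\le k}(k)_l\;s^{4Q}\Delta^{Q-l}\big(\llg_\pm^{k-l}s^{-4l}e_l^\pm\big)=0 .$$
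By \eqref{E:Delta}, the operator $s^{4Q}\Delta^{Q-l}\llg_\pm^{k-l}s^{-4l}$ belongs to $\mD^+_{2Q-2l}$. Modulo $s\mD^+_{2Q-2l}$, it equals
$$\llg_\pm(0)^{k-l}\,g^{Q-l}\,\beta_l(\theta_0),\qquad\text{where }\ \beta_l(\theta_0)=s^{4Q}\partial_\eg^{2Q-2l}s^{-4l}.$$
Here $\llg_\pm(0)\in\kappa$ are the values at $s=0$, and $\beta_l$ is a polynomial of degree $2Q-2l$ with integer roots. The terms with $l>L$ lie in $s\Phi_{2Q}$. Therefore
$$\sum_\pm\sum_{l\le L}(k)_l\,\llg_\pm(0)^{k-l}\;g^{Q-l}\beta_l(\theta_0)e_l^\pm\in s\Phi_{2Q},\qquad 0\le k\le2L+1 .$$
The coefficients $(k)_l\llg_\pm(0)^{k-l}$ form a confluent Vandermonde matrix of size $2L+2$. It is invertible because $\llg_+(0)\ne\llg_-(0)$. Hence $\beta_l(\theta_0)e_l^\pm\in s\Phi_{2Q}$ for all $l\le L$.

Let $\beta$ be the monic multiple of $\beta_0\cdots\beta_L$, and $q$ its degree. Then $\beta(\theta_0)e_l^\pm\in s\Phi_{q+2l}$. As generators of $M$, take the elements $\theta^\alpha e_l^\pm$ with $|\alpha|+2l\le2L$. For them $\Lambda_j=\Phi_{2L+j}$, and the hypothesis of Lemma \ref{L:fuchs} holds. We obtain a nonzero homomorphism from $M$ to a Laurent module.

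The images of $\ba^\pm$ satisfy \eqref{E:hom} and are not both zero. Since $U_{\llg_-}$ is invertible, the image of $\ba^+$ is nonzero. The images of the $a_l^\pm$ lie in a finitely generated $\mO$-module, so their poles have bounded order. This contradicts Lemma \ref{L:laurent} and completes the proof.
\end{proof}

\end{document}
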